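\documentclass[11pt,twoside]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amsthm}

\def\eps{\varepsilon}
\def\R{{\mathbb R}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\title[Az\'ema martingales]{A short proof of the invariance principle for
Az\'ema martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract}:
{\small Enriquez's invariance principle for Az\'ema martingales is derived from
one exact variance computation. The same argument applies to Emery's structure
equations with an arbitrary continuous coefficient.}

\section{Introduction}

A martingale $M$ is called normal when $\langle M,M\rangle_t=t$. In his search
for normal martingales with the chaotic representation property, Emery \cite{E1}
introduced structure equations, which prescribe the martingale $[M,M]_t-t$ as a
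stochastic integral with respect to $M$. Meyer \cite{M} solved a large class of
them by discretizing time. The linear equations define a self-similar family of
processes, named after Az\'ema, who had met one of them in \cite{A}.

Enriquez \cite{En} proved that each Az\'ema martingale is the scaling limit of a
piecewise deterministic Markov process. His proof is the only one we know of. It
shows that the rescaled processes satisfy the structure equation up to two error
terms, and then that each of these terms tends to $0$. This second part takes
most of the work. It needs a bound on the time spent near the origin, obtained
from a decomposition into successive crossings, and then a bound on the number
of jumps.

We show that neither bound is needed. The {\it sum} of the two error terms is a
martingale, whose jumps are those of the $n$-th process multiplied by
$\pm1/\sqrt n$. Its variance at time $t$ is therefore exactly $t/n$. Since this
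does not depend on how the process behaves near the origin, it also settles the
question left open in Section 4 of \cite{En}, on structure equations with a
general continuous coefficient.

The variance identity (Lemma 1) is our contribution. The approximating processes
are Enriquez's. The general plan, namely tightness followed by a passage to the
limit through Riemann sums, comes from \cite{M} and \cite{En}. We carry it out
in full, in a form which needs neither localization nor Skorohod's
representation theorem; the general results of Kurtz and Protter \cite{KP} on
limits of stochastic integrals would be another way to perform this step. Apart
from textbook stochastic calculus and weak convergence, we use only Emery's
uniqueness theorem. It is part of the definition of the limit, and plays the
same role in \cite{En}.

\section{The basic example: Brownian motion}

The idea can be seen on the continuous-time simple random walk
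$$Z^n_t={1\over\sqrt n}(\eps_1+\dots+\eps_{N_{nt}}),$$
where $N$ is a standard Poisson process and the $\eps_i$ are symmetric signs,
independent of each other and of $N$. The structure equation of Brownian motion
is $[X,X]_t=t$, and the walk misses it by
$$[Z^n,Z^n]_t-t={N_{nt}\over n}-t .$$
Neither term on the right is small. But their difference is a martingale which
jumps by $1/n$ whenever $Z^n$ jumps by $\pm1/\sqrt n$. Its bracket is thus
$[Z^n,Z^n]/n$, and its variance is $t/n$. This reasoning never uses the law of
$N$, and we shall see that it applies to all Az\'ema martingales.

\section{The invariance principle}

All processes are c\`adl\`ag, and brackets and stochastic integrals vanish at
time $0$. Fix $\beta\in\R$. Emery's theorem (\cite{E1} for $\beta\leq0$,
\cite{E2} for $\beta>0$) states that all martingales $X$ with $X_0=0$ which
satisfy the structure equation
\begin{equation}\label{SE}
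[X,X]_t=t+\beta\int_0^tX_{s^-}\,dX_s
\end{equation}
have the same law. Such a martingale is normal, since $[X,X]_t-t$ is a local
martingale. It is called the Az\'ema martingale with parameter $\beta$.

For $n\geq1$, consider the operator
$$L^{(\beta,n)}g(x)=
{{1\over2}\left(g((1+\beta)x+{1\over\sqrt n})+g((1+\beta)x-{1\over\sqrt n})\right)
-g(x)-\beta xg'(x)\over{1\over n}+\beta^2x^2}.$$
Let $Z^{(\beta)}$ be the Markov process with generator $L^{(\beta,1)}$, started
at any point $z$. (A random starting point reduces to this case by
conditioning.) The rescaled process $Z^n_t:=Z^{(\beta)}_{nt}/\sqrt n$ starts at
$z/\sqrt n$ and has generator $L^{(\beta,n)}$. Its construction is recalled in
Section 5. It follows a differential equation between its jumps, and these occur
at rate at most $n$. In particular, its paths have finite variation on bounded
intervals, and at each jump time
\begin{equation}\label{jump}
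\Delta Z^n_s=\beta Z^n_{s^-}\pm{1\over\sqrt n}.
\end{equation}

\begin{theo}[Enriquez \cite{En}]
For every $\beta\in\R$, the processes $Z^n$ converge in law, for the Skorohod
topology, to the Az\'ema martingale with parameter $\beta$.
\end{theo}

Proof: The operator $L^{(\beta,n)}$ sends $x$ to $0$ and $x^2$ to $1$. Hence
$Z^n_t$ and $(Z^n_t)^2-t$ are local martingales, so that
$\langle Z^n,Z^n\rangle_t=t$ and $Z^n$ is a normal martingale.

Aldous' criterion (\cite{JS}, VI.4.5) says that $(Z^n)$ is tight as soon as, for
every $t$, the variables $\sup_{s\leq t}|Z^n_s|$ are tight, and
$Z^n_{T_n}-Z^n_{S_n}\to0$ in probability for all stopping times
$S_n\leq T_n\leq t$ such that $T_n-S_n$ tends uniformly to $0$. The first
condition follows from Doob's inequality, and the second from
$E[(Z^n_{T_n}-Z^n_{S_n})^2]=E[T_n-S_n]$. By Emery's theorem, it remains to prove
that every limit point is a martingale which starts at $0$ and satisfies
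(\ref{SE}).

For a martingale $M$, we measure the error in (\ref{SE}) by
\begin{align}
D_t(M)&:=[M,M]_t-t-\beta\int_0^tM_{s^-}\,dM_s\label{D1}\\
&\phantom{:}=M_t^2-M_0^2-t-(2+\beta)\int_0^tM_{s^-}\,dM_s,\label{D2}
\end{align}
where the second line is integration by parts.

\begin{lem}
For all $n\geq1$ and $t\geq0$, we have $E[D_t(Z^n)^2]=t/n$.
\end{lem}

Proof: Write $Z=Z^n$ and $D=D(Z^n)$. Since $Z$ is normal, (\ref{D1}) shows that
$D$ is a local martingale. It has finite variation because $Z$ has, and by
(\ref{jump}) its jumps are
$$\Delta D_s=\Delta Z_s\,(\Delta Z_s-\beta Z_{s^-})=\pm{\Delta Z_s\over\sqrt n}.$$
The bracket of a finite variation process is the sum of its squared jumps, so
$[D,D]={1\over n}[Z,Z]$. Thus $E[D,D]_t=t/n$ is finite, and is therefore equal
to $E[D_t^2]$. \qed

\medskip
{\it End of the proof of Theorem 1:} Let $Z^n$ converge in law to $X$ along a
subsequence. The finite-dimensional laws then converge on the set $I$ of times
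at which $X$ is almost surely continuous; this set contains $0$ and has a
countable complement (\cite{JS}, VI.3.12 and VI.3.14). In particular $X_0=0$.
For times $s_1\leq\dots\leq s_k\leq s\leq t$ in $I$ and a bounded continuous
function $\varphi$, the relation
$$E[(Z^n_t-Z^n_s)\,\varphi(Z^n_{s_1},\dots,Z^n_{s_k})]=0$$
passes to the limit, because $E[(Z^n_t)^2]=t+z^2/n$ is bounded in $n$. We also
get $E[X_t^2]\leq t$ on $I$. By right continuity and uniform integrability, $X$
is a martingale in the usual augmentation of its natural filtration.

Fix $t>0$ in $I$, and a subdivision $\pi=(t_i)$ of $[0,t]$ with points in $I$
and mesh $|\pi|$. Replace the integral in (\ref{D2}) by a Riemann sum:
$$D^\pi(M):=M_t^2-M_0^2-t-(2+\beta)\sum_iM_{t_i}(M_{t_{i+1}}-M_{t_i}).$$
Since $Z^n$ is normal, the isometry of the stochastic integral gives
\begin{equation}\label{riem}
\begin{split}
E[(D^\pi(Z^n)-D_t(Z^n))^2]
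&=(2+\beta)^2\sum_i\int_{t_i}^{t_{i+1}}E[(Z^n_s-Z^n_{t_i})^2]\,ds\\
&\leq(2+\beta)^2\,t\,|\pi|.
\end{split}
\end{equation}
Now $D^\pi(Z^n)$ is a polynomial in the variables $Z^n_{t_i}$, so it converges
in law to $D^\pi(X)$ along the subsequence. Fatou's lemma, (\ref{riem}) and
Lemma 1 yield
$$\|D^\pi(X)\|_2\leq\liminf_n\|D^\pi(Z^n)\|_2\leq|2+\beta|\sqrt{t\,|\pi|}.$$
Finally, let $|\pi|\to0$. The Riemann sums of a c\`adl\`ag adapted process $Y$
against a semimartingale $X$, taken at left endpoints, converge in probability
to $\int_0^tY_{s^-}dX_s$ (\cite{Pr}, Theorem II.21). So $D^\pi(X)\to D_t(X)$ in
probability, and $D_t(X)=0$ almost surely. This holds for every $t\in I$, hence
for all $t$ simultaneously by right continuity, and this is (\ref{SE}). \qed

\medskip
{\it Remark 1:} Enriquez observes that the random sign in (\ref{jump}) may be
replaced by a variable with any centered law of variance $1$ carried by a
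bounded interval $[-c,c]$. Our proof covers this case too. The processes are
still normal, and Lemma 1 becomes $E[D_t(Z^n)^2]\leq c^2t/n$, because
$|\Delta D_s|\leq c\,|\Delta Z_s|/\sqrt n$.

\medskip
{\it Remark 2:} If $\eps_s$ denotes the sign in (\ref{jump}), then
$$D_t(Z^n)=\sum_{s\leq t}{\eps_s\over\sqrt n}\,\Delta Z^n_s
-\int_0^t{ds\over1+n\beta^2(Z^n_s)^2}.$$
These are the two terms which are estimated separately in \cite{En}. The
integral is exactly the compensator of the sum, which explains why they are
easier to handle together. Remark 2 in Section 4 of \cite{En} already points out
that the sum does not vanish, and has to be combined with the integral term,
when the coefficient of the equation is zero on an interval.

\section{An extension to structure equations}

Let $f:\R\to\R$ be continuous, and consider the equation
\begin{equation}\label{SEf}
[X,X]_t=t+\int_0^tf(X_{s^-})\,dX_s .
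\end{equation}
Following \cite{En}, let $Z^{(f,n)}$ be the Markov process started at $0$ with
generator
$$L^{(f,n)}g(x)=
{{1\over2}\left(g(x+f(x)+{1\over\sqrt n})+g(x+f(x)-{1\over\sqrt n})\right)
-g(x)-f(x)g'(x)\over{1\over n}+f(x)^2}.$$
Proposition 3 of \cite{En} shows that the limit points of these processes solve
(\ref{SEf}), provided that the zeroes of $f$ are isolated and that
$f(x_0+u)=o(\sqrt{|u|})$ at each zero $x_0$. The case of a general continuous
$f$ is left open there. Both assumptions can be dropped.

\begin{prop}
For every continuous function $f$, the sequence $(Z^{(f,n)})$ is tight for the
Skorohod topology, and each of its limit points is a normal martingale which
satisfies (\ref{SEf}).
\end{prop}

Proof: Write $Z^n=Z^{(f,n)}$. The operator $L^{(f,n)}$ again sends $x$ to $0$
and $x^2$ to $1$. As in Section 3, the $Z^n$ are therefore normal and tight, and
any limit point $X$ is a martingale. Put $h(x)=2x+f(x)$ and
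$$D_t(M):=[M,M]_t-t-\int_0^tf(M_{s^-})\,dM_s
=M_t^2-M_0^2-t-\int_0^th(M_{s^-})\,dM_s.$$
With $t$ and $\pi$ as before, define $D^\pi(M)$ by replacing the last integral
by $\sum_ih(M_{t_i})(M_{t_{i+1}}-M_{t_i})$. The jumps of $Z^n$ are
$f(Z^n_{s^-})\pm1/\sqrt n$, so the proof of Lemma 1 gives
$E[D_t(Z^n)^2]=t/n$.

Only (\ref{riem}) needs a substitute. Fix $R,\eta>0$, and let $h_R$ be the
continuous function which equals $h$ on $[-R,R]$ and is constant on either side
of this interval. It is bounded and uniformly continuous, so there is a constant
$K$ such that
$$(h_R(x)-h_R(y))^2\leq\eta+K(x-y)^2\qquad\hbox{for all }x,y.$$
By Doob's inequality, $Z^n$ stays in $[-R,R]$ up to time $t$ outside an event of
probability at most $t/R^2$. When it does, replacing $h$ by $h_R$ changes
neither the integral nor its Riemann sum. The isometry, applied with $h_R$, then
gives
$$E[1\wedge|D^\pi(Z^n)|]\leq\sqrt{t/n}+{t\over R^2}+\sqrt{t(\eta+K|\pi|)}.$$
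Let $n\to\infty$ along the subsequence, and then $|\pi|\to0$. We obtain
$$E[1\wedge|D_t(X)|]\leq{t\over R^2}+\sqrt{t\eta}.$$
As $R$ and $\eta$ are arbitrary, $D_t(X)=0$ almost surely, and right continuity
gives (\ref{SEf}). This equation implies that $X$ is normal. \qed

\medskip
{\it Remark:} Proposition 1 contains Meyer's existence theorem \cite{M} for
(\ref{SEf}). Whenever the solution starting at $0$ is unique in law, the whole
sequence converges. As noted in \cite{En}, this is the case for the asymmetric
Az\'ema martingales, by a theorem of Phan \cite{Ph}.

\section{Construction of the processes}

For completeness, we recall the standard construction of a piecewise
deterministic Markov process \cite{D} in our setting, and check the properties
used above. Section 3 corresponds to $f(x)=\beta x$. Set
$$\lambda(x)={1\over{1\over n}+f(x)^2}\leq n,\qquad v(x)=-f(x)\lambda(x).$$
The function $v$ is continuous and bounded. Between the points of a Poisson
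process of rate $n$, let $Z$ follow the equation $\dot x=v(x)$. On each
component of $\{f\neq0\}$ the solution is unique, by separation of variables,
and we keep it constant if it reaches a zero of $f$. (For $f(x)=\beta x$, the
function $v$ is Lipschitz and this convention is superfluous.) At each Poisson
point $s$, let $Z$ jump with probability $\lambda(Z_{s^-})/n$, by the amount
$f(Z_{s^-})\pm1/\sqrt n$, where the sign is given by an independent fair coin.

The paths have finitely many jumps and finite variation on bounded intervals.
For $g$ of class $C^1$,
$$g(Z_t)=g(Z_0)+\int_0^t(vg')(Z_s)\,ds+\sum_{s\leq t}(g(Z_s)-g(Z_{s^-})).$$
The process $Z$ is bounded when stopped at its exit time from $[-N,N]$, so the
sum is locally integrable. By construction, its compensator is
$\int_0^t(L^{(f,n)}g-vg')(Z_s)\,ds$. Hence
$g(Z_t)-\int_0^tL^{(f,n)}g(Z_s)\,ds$ is a local martingale, which is the
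property we applied to $g(x)=x$ and $g(x)=x^2$.

\end{document}
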